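\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\para{\par\medskip\refstepcounter{theorem}\textbf{\thetheorem.}\ }

\newcommand\Fq{{\mathbf F}_q}
\newcommand\CC{\mathcal C}
\newcommand\CE{\mathcal E}
\newcommand\ve{\varepsilon}
\newcommand\ol{\overline}
\newcommand\IC{\operatorname{IC}}

\begin{document}

\title[Cuspidal almost characters and Bruhat cells]
{Cuspidal almost characters of finite classical groups \\ and an elliptic Bruhat cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Shoji states that the unipotent cuspidal character sheaf of a
split classical group, normalized at a split element, has the corresponding
almost character as its characteristic function. In characteristic 2 this
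fixes the scalars in Lusztig's conjecture for $Sp_{2n}(\Fq)$, and some of them
for split $SO_{2n}(\Fq)$. We give a short proof, valid for all $q$, by summing
the almost character over a single Bruhat cell.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $G$ be a connected reductive group over a finite field $\Fq$ of
characteristic $p$, and $F$ its Frobenius map. The class functions on $G^F$
have two distinguished bases: the almost characters, and the characteristic
functions of the $F$-stable character sheaves. Lusztig conjectured that they
agree up to scalars, and Shoji [S1] proved this when the center is connected.
To compute character values one must know the scalars. For classical groups
with $p$ odd, they were found by Shoji [S2] for unipotent character sheaves,
and by Waldspurger [W] for $Sp_{2n}$ and $O_n$ with $p,q$ large. The main
theorem of [S4], Theorem 6.2, includes $p=2$. It says that the scalar is 1 for
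the unipotent cuspidal character sheaf of a split classical group. The argument
there first treats ${\mathbf F}_{q^2}$ by the theory of symmetric spaces of
Kawanaka and Lusztig. It then descends to $\Fq$ by induction on the rank, using
generalized Green functions and a long computation with characters of Hecke
algebras.

In this paper we prove that theorem, and its Corollary 6.3, without these
tools. The cuspidal almost character $R_0$ takes only the values $0$ and
$\pm q^\nu$, for a certain $\nu$, so the problem is to find a sign. For a
suitable elliptic element $w$ of the Weyl group, we compute
\[
 |B^F|^{-1}\sum_{g\in B^FwB^F}R_0(g)
\]
in two ways. It is the value at $q$ of a polynomial $\Phi$ with $\Phi(1)=1$.
By linear algebra, it is also the mean of a fixed number of terms, each equal
to $0$ or $\pm q^\nu$. Hence $\Phi(q)/q^\nu$ takes finitely many values. It is
therefore equal to 1, and every term is $+q^\nu$. It remains to recognize the
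split element among these terms, and for $p=2$ this is immediate from its
definition.

Several ideas come from earlier work. Hecke algebra traces and specialization
are used in [S4], and Hetz [H1], [H2] has fixed scalars for exceptional groups
by comparing such traces with the intersections of conjugacy classes and Bruhat
cells. The element $w$ and the identity $\Phi(1)=1$ are due to Lusztig
[L3, 2.11, 2.12]; this element is mentioned in [S4, Remark 7.15], but set aside
as unsuitable for the method there. The description of the cell by cyclic
vectors in Section 3 is an easy special case, over $\Fq$, of Lusztig's work
[L4], [L5], [L7], and he applied it to cuspidal character sheaves in
[L6, 2.4]. We include proofs of both ingredients. What we add is the argument
which combines them, and the comparison with split elements.

Two points concerning [S4], which we cite in its arXiv version, should be
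mentioned. Its descent to $\Fq$ has a gap (Remark \ref{gap}), which does not
affect the proof given here. Also, for $p$ odd its normalization leaves an
identification implicit. We specify it in \ref{split}, and explain in Remark
\ref{convention} why this is necessary.

\section{Cuspidal character sheaves and split elements}

\para\label{groups}
Let $V$ be an $\Fq$-vector space of dimension $N$ with a non-degenerate
bilinear form $f$, which is either alternating or the polar form of a split
quadratic form $Q$. A subspace is called isotropic if $f$, and $Q$ when it is
given, vanish on it. Let $G$ be the identity component of the isometry group,
and $\pi:G\to\ol G$ the map to the adjoint group. Up to isogeny, the split
simple classical groups having a unipotent cuspidal character sheaf are the
following, where $d\ge1$. The last two columns define integers $m$ and $r$.
\[
\begin{array}{lllll}
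 \mathrm{(B)} & G=SO_{2n+1},\ p\ne2, & n=d^2+d, & m=2d,   & r=d,\\
 \mathrm{(C)} & G=Sp_{2n},           & n=d^2+d, & m=2d,   & r=d,\\
 \mathrm{(D)} & G=SO_{2n},           & n=4d^2,  & m=4d-1, & r=2d.
\end{array}
\]
Type $B_n$ with $p=2$ is covered by (C), through the bijective isogeny. Let
$I$ be the set of positive integers among $m,m-2,m-4,\dots$. Then $|I|=r$ and
$\sum_{k\in I}k=n$. We identify $\ol{\mathbf Q}_l$ with $\mathbf C$.

\para
Let $W_n$ be the group of signed permutations of $n$ letters. The Weyl group
$W$ of $G$ is $W_n$, or its subgroup of type $D_n$. For an irreducible
character $E$ of $W$, let $\rho_E$ be the corresponding unipotent character in
the principal series. The unipotent characters of $G^F$ are the pull-backs of
those of $\ol G{}^F$, and we use the same notation for both.

Let $R_0$ be the almost character attached to the cuspidal symbol
$\binom{0,1,\dots,m}{-}$. It is a rational combination of unipotent characters,
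and these are rational valued [L3, 1.12]. For a subset $J$ of
$[0,m]=\{0,1,\dots,m\}$ with $|J|=r$, let $\sigma(J)$ be the sum of its
elements, and $E_J$ the irreducible character of $W_n$ with symbol
$\binom{[0,m]-J}{J}$. The definition of the Fourier matrix [L1, Ch.~4] gives
\begin{equation*}\tag{1.2.1}
 \langle R_0,\rho_E\rangle=2^{-r}\sum_{J\,:\,E_J|_W=E}(-1)^{r+\sigma(J)}.
\end{equation*}
The sum has at most one term in cases (B), (C), and none or two in case (D).

\para\label{known}
Let $A$ be the unipotent cuspidal character sheaf of $\ol G$. We recall its
description from [L2, V, 22.2, 23.1, 23.2] and [LS]. We have
$A=\IC(\ol\CC,\CE)[\dim\CC]$, where $\CC$ is a conjugacy class and $\CE$ is a
local system of rank one, and $A$ vanishes outside $\CC$. Both $\dim G$ and
$\dim\CC$ are even; put $\nu=(\dim G-\dim\CC)/2$. These data depend on $p$,
but not on $q$. The elements of $\pi^{-1}(\CC)$ have the following form.

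If $p=2$, they are unipotent, with Jordan blocks of sizes $2k$, $k\in I$.

If $p\ne2$, they have no eigenvalues other than $\pm1$. For some
$d_+,d_-\ge0$, the blocks with eigenvalue $\pm1$ have sizes $2,4,\dots,2d_\pm$
in case (C), and $1,3,\dots,2d_\pm-1$ in cases (B), (D). We shall find $d_\pm$
in Lemma \ref{support}.

For $g\in\CC^F$, let $\chi_{A,g}$ be the characteristic function of $A$,
normalized so as to take the value $q^\nu$ at $g$. It has absolute value
$q^\nu$ on all of $\CC^F$. By [S1, II, Theorem 3.2], we have
$R_0=\zeta\chi_{A,g}$ for some $\zeta$ with $|\zeta|=1$. This is the scalar to
be determined. Since $R_0$ is rational valued,
\begin{equation*}\tag{1.3.1}
 R_0=\pm q^\nu\ \text{ on }\CC^F,\qquad R_0=0\ \text{ outside }\CC^F.
\end{equation*}

\para\label{split}
We now describe the split element $g$ at which $A$ is normalized in
[S4, 3.1]. It is built from the normal forms of [S3, \S2].

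Assume that $p=2$. Then $(V,g)$ is an orthogonal sum of non-degenerate spaces,
one for each $k\in I$. The $k$-th space has a basis $e_1,\dots,e_{2k}$ such that
\begin{equation*}\tag{1.4.1}
 (g-1)e_i=e_{i-1}\ \ (e_0=0),\qquad f(e_1,e_{2k})=1,\qquad
 f(e_i,e_{2k})=0\ \ (i>k),
\end{equation*}
and in case (D) also $Q(e_{2k})=0$; see [S3, 2.5--2.8].

Assume that $p\ne2$. A split unipotent element with blocks $2,4,6,\dots$, or
$1,3,5,\dots$, is an orthogonal sum of certain single Jordan blocks
$(M_h,u_h)$, with $\dim M_h=h$. We need only one property of these: in the
orthogonal case, $M_h\perp M_{h+2}$ is hyperbolic. Let $M_h'$ be $M_h$ with the
form multiplied by $-1$, and put $\ve=(-1)^d$. Then $(V,g)$ is the orthogonal
sum over $k\in I$ of
\begin{equation*}\tag{1.4.2}
\begin{array}{ll}
 (M_{k+1},\ve u_{k+1})\perp(M_{k-1},-\ve u_{k-1}) & \text{in case (B)},\\
 (M_k,u_k)\perp(M_k,-u_k) & \text{in case (C)},\\
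 (M_k,u_k)\perp(M_k',-u_k) & \text{in case (D)}.
\end{array}
\end{equation*}
In case (B) we add the line $(M_1,\ve)$, and rescale $Q$ if necessary, which
does not change $G$. Thus $g=su$, where $s$ is an involution in a split torus,
and $u$ has a split component in each of the two factors of $Z_G^0(s)$.

We can now state the theorem.

\begin{theorem}[{[S4, Theorem 6.2]}]\label{main}
Let $G$ be as in \ref{groups}, with $q$ arbitrary, and let $g$ be a split
element. Then $\pi(g)\in\CC^F$, and
\[
 R_0=\chi_{A,\pi(g)}.
\]
\end{theorem}

\para
The remaining scalars are obtained by a general reduction from [S1], which we
state in the notation of [S4, 1.6--1.9]. It is not used in the proof of the
theorem. Let $H$ be a split classical group with connected center, and
$A_0=\IC(\ol\Sigma,\CE_0)[\dim\Sigma]$ a cuspidal character sheaf on a standard
Levi subgroup $L$. Let $\delta$ be the cuspidal character attached to $A_0$
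over a large extension of $\Fq$. In the relative Weyl group, let $W_\delta$ be
the stabilizer of $\delta$, and $Z_\delta$ the set of $y$ such that $Fy$ fixes
$\delta$. Assume that $Z_\delta\ne\emptyset$, and write $Z_\delta=w_1W_\delta$,
where $Fw_1$ preserves the Coxeter generators of $W_\delta$; we take $w_1=1$ if
$Z_\delta=W_\delta$. Each $Fw_1$-stable irreducible character $E$ of $W_\delta$
gives an $F$-stable summand $A_E$ of the complex induced from $A_0$, and an
almost character $R_{x_E}$.

Up to a shift and a twist by a local system of rank one, $A_0$ is the pull-back
of a cuspidal character sheaf $\ol A_0$ on the adjoint group of the twisted
Levi subgroup $L_{w_1}$. Normalize $\ol A_0$, let $\zeta_0$ be its scalar
($\zeta_0=1$ if $L$ is a torus), and give $A_E$ the induced normalization. Then
by [S1, II, Lemma 3.7],
\begin{equation*}\tag{1.6.1}
 R_{x_E}=(-1)^{\dim\Sigma}\zeta_0\,\chi_{A_E}.
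\end{equation*}

\begin{cor}[{[S4, Corollary 6.3]}]
Let $p=2$, and let $H$ be $Sp_{2n}$ or split $SO_{2n}$. In the second case,
assume that $W_\delta=Z_\delta$. If $\ol A_0$ is normalized at a split element,
then
\[
 R_{x_E}=(-1)^{\dim\Sigma}\chi_{A_E}.
\]
The same formula holds, for any $p$, for the unipotent character sheaves of a
split classical group with connected center.
\end{cor}

\begin{proof}
The adjoint group of $L_{w_1}$ is trivial, or simple of the same type as $H$.
It is split, since $w_1=1$ or the type is $C$. The sheaf $\ol A_0$ is unipotent:
for $p=2$ the adjoint group has no other cuspidal character sheaf
[L2, V, 22.2]. Hence $\zeta_0=1$ by Theorem \ref{main}, and (1.6.1) applies.
\end{proof}

\section{The sum over a Bruhat cell}

\para
Fix a flag $0=V_0\subset V_1\subset\dots\subset V_N=V$ such that $\dim V_i=i$,
$V_i^\perp=V_{N-i}$, and $V_n$ is isotropic. Its stabilizer $B$ in $G$ is a
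Borel subgroup. We regard $W_n$ as the group of permutations of $[1,N]$ which
commute with $i\mapsto N+1-i$. If $y\in W$ and $g\in B^FyB^F$, then
\begin{equation*}\tag{2.1.1}
 \dim(V_i\cap gV_j)=\#\{a\le j\mid y(a)\le i\}\qquad\text{for all }i,j.
\end{equation*}
We define $w=w_m$ recursively. It is the product of the cycle
\[
 (1,2,\dots,m,\ N,N-1,\dots,N-m+1)
\]
and of $w_{m-2}$, acting on the middle interval $[m+1,N-m]$. Here $w_0$ and
$w_{-1}$ are the identity. Thus $w$ has one negative cycle of length $k$ for
each $k\in I$. It lies in $W$, since $r$ is even in case (D).

\begin{prop}\label{sum}
There is a polynomial $\Phi\in\mathbf Q[t]$, independent of $q$, such that
\[
 |B^F|^{-1}\sum_{g\in B^FwB^F}R_0(g)=\Phi(q),\qquad \Phi(1)=1.
\]
\end{prop}

\begin{proof}
The element $|B^F|^{-1}\sum_{g\in B^FwB^F}g$ of the group algebra is the
standard basis element $T_w$ of the Hecke algebra of $(G^F,B^F)$. Its trace on
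a representation is its trace on the $B^F$-fixed vectors. So the trace is zero
on irreducible representations outside the principal series. On $\rho_E$ it is
$\tau_E(q)$, where $\tau_E\in\mathbf Z[t]$ is the value at $T_w$ of the
corresponding character of the generic algebra, and $\tau_E(1)=E(w)$; see
[GP, Ch.~8--10]. Thus $\Phi=\sum_E\langle R_0,\rho_E\rangle\tau_E$ satisfies the
first equation. By (1.2.1),
\[
 \Phi(1)=(-2)^{-r}b_m,\qquad\text{where}\quad
 b_m=\sum_J(-1)^{\sigma(J)}E_J(w_m).
\]
The sum $b_m$ makes sense for every $m\ge-1$, with $r=\lceil m/2\rceil$, and
$b_0=b_{-1}=1$.

We remove the negative $m$-cycle by the Murnaghan--Nakayama rule for $W_n$
[L3, 2.4]. The rule sums over all ways of lowering an entry of the symbol by
$m$, to a non-negative integer not already in its row. There is a sign $-1$ for
each entry of that row which is passed over, and one more if the row is the
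second. In our symbols the only possibility is to lower $m$ to $0$, and this
requires $0$ and $m$ to lie in different rows. Afterwards both rows contain
$0$. Deleting it and subtracting 1 from all entries gives the symbol of a
subset $J'\subset[0,m-2]$ with $|J'|=r-1$. Each $J'$ arises from exactly two
sets $J$:
\[
\begin{array}{c|c|c}
 J & E_J(w_m) & \sigma(J)-\sigma(J')\\ \hline
 (J'+1)\cup\{0\} & (-1)^{m-r}E_{J'}(w_{m-2}) & r-1\\
 (J'+1)\cup\{m\} & (-1)^{r}E_{J'}(w_{m-2})   & r-1+m
\end{array}
\]
Both contribute with the sign $(-1)^{m-1}$. Hence $b_m=2(-1)^{m-1}b_{m-2}$, and
$\Phi(1)=(-1)^{rm}$. This is 1, since $rm$ is even in all three cases.
\end{proof}

\begin{remark}\label{gap}
Suppose that $y\in W$ lies in the Weyl group of a proper standard parabolic
subgroup $P$. Then $B^FyB^F$ is a union of cosets of $U_P^F$ in $P^F$, where
$U_P$ is the unipotent radical. Since $A$ is cuspidal, the sum of $R_0$ over
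each coset is zero. So the polynomial attached to $y$, as $\Phi$ is to $w$,
vanishes. This applies to those elements in [S4, Propositions 7.13, 7.14] which
contain a positive cycle, although the polynomial is asserted there to be
non-zero. We make no use of those propositions.
\end{remark}

\section{Cyclic vectors and flags}

\para\label{blocks}
For $k\in I$, define a polynomial $P_k$ of degree $2k$ by
\[
 P_k(x)=\begin{cases}
  (x-\ve)^{k+1}(x+\ve)^{k-1} & \text{in case (B)},\\
  (x^2-1)^k & \text{in cases (C), (D)}.
 \end{cases}
\]
We say that an isometry of $V$ has \emph{cuspidal type} if its invariant
factors are the $P_k$, $k\in I$, together with $x-\ve$ in case (B). Its minimal
polynomial is then $P_m$.

A \emph{$k$-block} is a non-degenerate space $U$, of the same kind as $V$, with
an isometry $g$ of characteristic polynomial $P_k$, which admits a vector $v$
such that
\begin{equation*}\tag{3.1.1}
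 v,gv,\dots,g^{2k-1}v\text{ is a basis of }U,\qquad
 \langle v,gv,\dots,g^{k-1}v\rangle\text{ is isotropic}.
\end{equation*}
We call $v$ a generator. The sequence $a_j=f(v,g^jv)$, $j\in\mathbf Z$,
satisfies the linear recurrence of order $2k$ given by $P_k$, and $a_j=0$ for
$|j|<k$. So it is determined by $c=a_k$, and $c\ne0$ since $f$ is
non-degenerate. Moreover $Q(g^iv)=0$ in the orthogonal case. Thus
\begin{equation*}\tag{3.1.2}
 \text{the matrices of $g$, $f$, $Q$ in the basis (3.1.1) depend only on $c$.}
\end{equation*}
Rescaling $v$ multiplies $c$ by a square. Put $K=\Fq^*/(\Fq^*)^2$ and
$\kappa=|K|$. Note that $\kappa$ is also the order of the subgroup $\{\pm1\}$
of $\Fq^*$.

We call an isometry $g$ of $V$ \emph{standard} if $V$ is an orthogonal sum of
$g$-stable subspaces $U_k$, $k\in I$, with $U_k$ a $k$-block, together with, in
case (B), a line $U_0$ on which $g=\ve$. Each block is hyperbolic, so the
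isometry class of $U_0$ is determined by $V$.

\begin{lemma}\label{flag}
Let $g\in B^FwB^F$.

{\rm(i)} The minimal polynomial of $g$ has degree at least $2m$.

{\rm(ii)} If $g$ has cuspidal type, then $g$ is standard. More precisely, there
is a decomposition into blocks $U_k$ with generators $v_k$ such that, for
$i\le n$, $V_i$ is spanned by the first $i$ terms of the sequence
\[
 v_m,\,gv_m,\dots,g^{m-1}v_m,\quad v_{m-2},\,gv_{m-2},\dots,g^{m-3}v_{m-2},
 \quad\dots.
\]
The vectors $v_k$ are unique up to scalars.
\end{lemma}

\begin{proof}
We use only (2.1.1), with $y=w$. Let $v$ span $V_1$. For $1\le j<m$ we have
$gV_j\subset V_{j+1}$ and $gV_j\ne V_j$. Hence
$V_j=\langle v,gv,\dots,g^{j-1}v\rangle$ for $j\le m$. Since $w(m)=N$, the space
$gV_m$ is not contained in $V_{N-1}=v^\perp$. So $f(v,g^mv)\ne0$, whereas
$f(v,g^jv)=0$ for $|j|<m$. It follows that the matrix
$\bigl(f(g^iv,g^{m+j}v)\bigr)_{0\le i,j<m}$ is triangular and invertible. As
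$V_m$ is isotropic, the vectors $v,gv,\dots,g^{2m-1}v$ have an invertible Gram
matrix. They are therefore a basis of a non-degenerate subspace $U$. This
proves (i).

Assume that $g$ has cuspidal type. Then $P_m(g)=0$ and $\deg P_m=2m$, so $U$ is
$g$-stable, and it is an $m$-block with generator $v$. On $V'=U^\perp$, $g$ has
the remaining invariant factors. Since $V_m^\perp=V_m\oplus V'$, we have
$V_{m+i}=V_m\oplus V_i'$ for $0\le i\le N-2m$, where the spaces
$V'_i=V_{m+i}\cap V'$ form a flag of the same kind in $V'$. Both $V_m$ and
$gV_m$ lie in $U$, so
\[
 V_{m+i}\cap gV_{m+j}=(V_m\cap gV_m)\oplus(V_i'\cap gV_j').
\]
The first summand has dimension $m-1$, which is the number of $a\le m$ with
$w(a)\le m+i$. Hence (2.1.1) holds for $g|_{V'}$ and the flag $(V_i')$, with
$y=w_{m-2}$. Repeating the argument in $V'$, we obtain the decomposition. It is
unique, since $v_m$ must span $V_1$, and this determines $U_m$ and $V'$.
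\end{proof}

Let $\Omega$ be the set of elements of cuspidal type in $B^FwB^F$. For
$g\in\Omega$, let $c(g)\in K^I$ be the family of the classes of
$f(v_k,g^kv_k)$.

\begin{lemma}\label{orbits}
Each non-empty fibre of $c:\Omega\to K^I$ is a single orbit of $B^F$ acting by
conjugation, and has $|B^F|/\kappa^r$ elements.
\end{lemma}

\begin{proof}
Clearly $c$ is constant on orbits. Suppose that $c(g)=c(g')$. After rescaling
the generators, $f(v_k,g^kv_k)=f(v_k',g'^kv_k')$ for all $k$. By (3.1.2) there
is an isometry $b$ of $V$ which sends $g^iv_k$ to $g'^iv_k'$ for all $i,k$, and
$bgb^{-1}=g'$. It preserves the flag. In case (B) we choose its sign on $U_0$
so that $\det b=1$. In case (D) it lies in $G$ because it preserves $V_n$. Thus
$b\in B^F$.

An element of $B^F$ which commutes with $g$ multiplies each $v_k$ by a scalar,
by the uniqueness in Lemma \ref{flag}. So it acts on each $U_k$ by $\pm1$, and
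on $U_0$ by 1. Conversely, every such choice of signs gives an element of $B^F$
commuting with $g$. Hence the stabilizer of $g$ has order $\kappa^r$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first identify the support of $A$. For $p$ odd this is known
[S2, Proposition 6.7], but it also follows from the above.

\begin{lemma}\label{support}
The elements of $\pi^{-1}(\CC)$ have cuspidal type.
\end{lemma}

\begin{proof}
For $p=2$ this was recalled in \ref{known}, since $P_k=(x-1)^{2k}$. Let
$p\ne2$. As $\Phi\ne0$, there is a power $q$ of $p$ with $\Phi(q)\ne0$. For this
$q$, Proposition \ref{sum} and (1.3.1) show that $\pi^{-1}(\CC)$ meets
$B^FwB^F$. So the minimal polynomial of its elements has degree at least $2m$,
by Lemma \ref{flag} (i).

In case (C) this says that $d_++d_-\ge m$. But
\[
 (d_++d_-+1)^2+(d_+-d_-)^2=2N+1=(m+1)^2,
\]
and so $d_+=d_-=d$. In cases (B), (D) the degree is less than $2(d_++d_-)$, so
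$d_++d_-\ge m+1$. Here $(d_++d_-)^2+(d_+-d_-)^2=2N$, which is $(m+1)^2$ in case
(D) and $(m+1)^2+1$ in case (B). Hence $d_+=d_-=2d$ in case (D), and
$\{d_+,d_-\}=\{d,d+1\}$ in case (B). In the last case $d_-$ is even, since the
determinant is 1, so the larger number belongs to the eigenvalue $\ve$.
\end{proof}

\begin{prop}\label{positive}
Standard isometries of $V$ exist. Each of them lies in $G^F$, and $R_0$ takes
the value $q^\nu$ on it.
\end{prop}

\begin{proof}
Let $g_1,\dots,g_e$ represent the $B^F$-orbits in $\Omega$. By Lemma
\ref{support}, $R_0$ vanishes on $B^FwB^F-\Omega$. Hence Proposition \ref{sum}
and Lemma \ref{orbits} give
\begin{equation*}\tag{4.2.1}
 \frac{\Phi(q)}{q^\nu}=\frac1{\kappa^r}\sum_{i=1}^e\frac{R_0(g_i)}{q^\nu},
 \qquad e\le\kappa^r.
\end{equation*}
By (1.3.1), each term of the sum is $0$ or $\pm1$. So the right hand side lies
in the finite set $\kappa^{-r}\mathbf Z\cap[-1,1]$. This holds for all powers
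$q$ of $p$, with the same $\Phi$, $\nu$ and $\kappa$. Thus the rational function
$\Phi(t)/t^\nu$ takes some value infinitely often, and is constant. The constant
is $\Phi(1)=1$. Now (4.2.1) forces $e=\kappa^r$, and $R_0(g_i)=q^\nu$ for every
$i$.

In particular, $c:\Omega\to K^I$ is surjective. By (3.1.2), every standard
isometry is conjugate to some $g_i$ under the isometry group of $V$. In cases
(B) and (D), where $G^F$ has index 2 in that group, $g_i$ commutes with an
isometry outside $G^F$. In case (B) take $-1$. In case (D) take the map which is
$g_i$ on $U_1$ and the identity on $U_1^\perp$; it lies outside $G^F$ since it
exchanges the two isotropic lines of $U_1$. So every standard isometry is
$G^F$-conjugate to some $g_i$.
\end{proof}

\begin{lemma}\label{standard}
Split elements are standard.
\end{lemma}

\begin{proof}
Let $p=2$, and put $v=e_{2k}$ in (1.4.1). Then $v$ is a cyclic vector, and
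$g^jv\in\langle e_{k+1},\dots,e_{2k}\rangle$ for $0\le j<k$. So $f(g^jv,v)=0$
for these $j$, and $Q(g^jv)=Q(v)=0$ in case (D). Thus (3.1.1) holds.

Let $p\ne2$. We use the classification of single Jordan blocks [SS, IV, \S2].
For $h$ even in the symplectic case, or odd in the orthogonal case, there are
exactly two isomorphism classes of non-degenerate spaces with a unipotent
isometry having one Jordan block, of size $h$. They are exchanged when the form
is multiplied by a non-square. In the orthogonal case they have different
discriminants.

Consider pairs $(U,g)$, where $U$ is non-degenerate of dimension $2k$ and $g$ is
an isometry with minimal polynomial $P_k$. Such a pair is the orthogonal sum of
its generalized eigenspaces $U^+$ and $U^-$, each a single Jordan block. So
there are four isomorphism classes. Call the pair \emph{balanced} if
$(U^+,g)\simeq(U^-,-g)$ in the symplectic case, and if $U$ is hyperbolic in the
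orthogonal case. Exactly two classes are balanced, and they are exchanged by
rescaling the form.

Every $k$-block is balanced. This is clear in the orthogonal case. In the
symplectic case $k$ is even, so $(U,-g)$ is a $k$-block with the same generator
and the same $c$. Hence $(U,g)\simeq(U,-g)$ by (3.1.2), and this gives
$(U^+,g)\simeq(U^-,-g)$. Now $k$-blocks exist by Proposition \ref{positive}, and
they remain $k$-blocks when the form is rescaled. So every balanced pair is a
$k$-block. The pairs in (1.4.2) are balanced, and the lemma follows.
\end{proof}

\para
Let $g$ be a split element. By Lemma \ref{standard} and Proposition
\ref{positive}, we have $R_0(g)=q^\nu$. Hence $\pi(g)\in\CC^F$, and evaluating
$R_0=\zeta\chi_{A,\pi(g)}$ at $\pi(g)$ gives $\zeta=1$. This completes the proof
of Theorem \ref{main}. \qed

\begin{remark}\label{convention}
For $p$ odd, the split element depends on how the factors of $Z_G^0(s)$ are
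identified with standard groups, since the form on an eigenspace of $s$ can be
rescaled. Any other choice replaces $g$ by its twist by some element $a$ of the
component group of its centralizer. The scalar is then the value at $a$ of the
character defining $\CE$. For example, suppose that $M_k$ is used instead of
$M_k'$ in case (D). Nothing changes if $q\equiv1\pmod4$. If $q\equiv3\pmod4$,
then $a$ is the class of $s$, and the center of $SO_{4d^2}$ acts on the cuspidal
local system of that group by $(-1)^d$. So with that choice the scalar is
$(-1)^{d(q-1)/2}$. No such question arises for $p=2$.
\end{remark}

\end{document}
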